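\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\SSS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vr}{V_{\mathrm{reg}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The division problem for quasianalytic ultradistributions]{The division problem for quasianalytic ultradistributions of Gelfand-Shilov type}
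\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which partial differential operators with constant coefficients are surjective on Gelfand-Shilov spaces of ultradistributions whose growth weight $t/\ell(t)$ satisfies $\ell(t^2)=O(\ell(t))$. This scale contains the classical quasianalytic weights. The answer depends on a single exponent, read off from the complex zeros of the symbol. It is exact in the Beurling case, and exact up to one borderline in the Roumieu case. We deduce that, in three or more variables, the H\"ormander-\L ojasiewicz division theorem extends to a Gelfand-Shilov space with concave growth weight if and only if $\ell(e^t)=O(\ell(t))$.
\end{abstract}

\maketitle

\section*{Introduction}

The solution of Schwartz' division problem by H\"ormander \cite{Hdiv} and \L ojasiewicz \cite{Loj} is a cornerstone of distribution theory: every non-zero operator $P(D)$ with constant coefficients maps $\SSS'(\RR^d)$ onto itself. The spaces of Gelfand and Shilov \cite{GS} were designed for the study of such operators, and Pilipovi\'c, Prangoski and Vindas \cite{PPV} have provided their duals $\SSS'^*_\dagger(\RR^d)$ with parametrices and a theory of convolution, also in the quasianalytic case. This leaves the question of which equations $P(D)u=f$ can be solved in these duals. A tempered fundamental solution does not settle it, since in general it cannot be convolved with $f$.

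As far as we know, earlier work on this question concerns the two ends of the scale, or local division. For Fourier hyperfunctions and ultra-hyperfunctions the Fourier transforms of test functions are holomorphic, and complex analysis applies directly; see \cite{Kawai,Lang}. In Gevrey classes division already fails locally: Thilliez \cite{Th} showed that the ideal generated by $x_1^2+x_2^4$ is not closed. In between, even the local theory is delicate. Belotto da Silva and Kiro \cite{BK} have recently found a quasianalytic Denjoy-Carleman class whose local rings are not Noetherian in any dimension $d\geq2$, and another one whose local ring in two variables is Noetherian. Local results do not see the complex zeros of $P$ that approach $\RR^d$ at infinity. Kaneko \cite{Kan} pointed out their role in Liouville type theorems.

In this article we give a solvability criterion for each individual operator. Write the growth weight of the space as $A(t)=t/\ell(t)$. To every polynomial $P$ we attach an exponent $\kappa(P)$, which is a non-negative rational number or $\infty$. Roughly speaking, a complex zero of $P$ at distance $\eps$ from $\RR^d$ may have to travel a distance $\eps^{1-\kappa(P)}$ inside the zero set in order to get twice as close to $\RR^d$. Suppose that $\ell(t^2)=O(\ell(t))$. Theorem \ref{main} states that $P(D)$ is surjective on the space of Beurling type if and only if
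\[
\ell(t)^{\kappa(P)}=O(\log t)\quad\text{when }\kappa(P)<\infty,\qquad\qquad
\ell(e^t)=O(\ell(t))\quad\text{when }\kappa(P)=\infty .
\]
The regularity sequence $M_p$ plays no role. The same criterion holds in the Roumieu case, except that for $1\leq\kappa(P)<\infty$ we prove sufficiency only with $o(\log t)$ in place of $O(\log t)$. For instance, the threshold for the heat operator is $A(t)=t/\log^2t$.

Theorem \ref{universal} then gives the exact range of validity of the H\"ormander-\L ojasiewicz theorem for $d\geq3$, without the hypothesis $\ell(t^2)=O(\ell(t))$. It holds if and only if $\ell(e^t)=O(\ell(t))$. Thus it fails for Gevrey weights, as Thilliez' example suggests, but also for every weight $t/\log\log\cdots\log t$. On the other hand, it does hold for some classes that are not analytic.

Reducing solvability to an estimate on the characteristic variety is in the spirit of H\"ormander's Phragm\'en-Lindel\"of principle \cite{HPL}. The estimate we need is a two-constants theorem on the part of the variety that lies in a thin tube. Its proof covers algebraic arcs by logarithmically many discs, a device familiar from Yomdin's analytic parametrizations \cite{Yom}. The converse rests on the Ohsawa-Takegoshi extension theorem.

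Section \ref{prel} contains the assumptions on the weights and some standard tools. The exponent $\kappa(P)$ is defined and computed for several operators in Section \ref{expo}. Section \ref{prop} is devoted to the two-constants theorem, from which we derive a priori estimates in Section \ref{apri}. Obstructions to solvability are constructed in Section \ref{obst}. The main theorems are assembled in Section \ref{solv}.

\section{Preliminaries}\label{prel}

Throughout, $d\geq2$. We keep the standing assumptions of \cite{PPV}. The sequences $M_p$ and $A_p$ are logarithmically convex $(M.1)$ and of moderate growth $(M.2)$, some power of $M_p$ is strongly non-quasianalytic $(M.5)$, and $p!\subset A_p$ $(M.6)$. Their associated functions \cite{Kom} are $M$ and $A$. We add the assumption

\smallskip
$(M.7)$ $A$ is comparable at infinity to a concave function.
\smallskip

\noindent It holds, for example, for $A_p=p!^s$, $s\geq1$, and for the sequences in Example \ref{denjoy}. The space $\SSS^{(M_p)}_{(A_p)}(\RR^d)$ (resp. $\SSS^{\{M_p\}}_{\{A_p\}}(\RR^d)$) consists of the smooth functions with
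\[
\sup_{\alpha,y}h^{|\alpha|}e^{A(h|y|)}|D^\alpha\varphi(y)|/M_{|\alpha|}<\infty
\]
for all (resp. some) $h>0$. It is an $(FS)$-space (resp. a $(DFS)$-space), and $\SSS^*_\dagger$ stands for either of the two.

From now on we replace $A$ by a comparable concave increasing function with $A(t)=t$ on $[0,1]$, and we put
\[
\ell(t)=t/A(t).
\]
Then $\ell\geq1$ is continuous and non-decreasing, and $\ell(Kt)\leq K\ell(t)$ for $K\geq1$. By $(M.2)$ and \cite[Proposition 3.6]{Kom}, for every $k$ there is $K$ such that
\begin{equation}\label{dil}
A(Kt)\geq kA(t)\quad\text{and}\quad M(Kt)\geq kM(t)\qquad\text{for large }t.
\end{equation}
The integral form of $(M.5)$ in \cite[Section 1]{PPV} gives $M(2t)=O(M(t))$. Hence $A$ and $M$ eventually exceed some positive power of $t$, and $M(t)=O(t^q)$ for some integer $q\geq 1$. We write $A(y)$ for $A(|y|)$, and similarly for $M$ and $\ell$.

Let $D=-i\partial$ and $\widehat\varphi(z)=\int\varphi(y)e^{iy\cdot z}dy$. The transpose of $P(D)$ is $P(-D)$, and $(P(-D)\varphi)^\wedge=P\widehat\varphi$. Set
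\[
\|\varphi\|_\lambda=\|e^{\lambda A}\varphi\|_{L^\infty}+\|e^{\lambda M}\widehat\varphi\|_{L^\infty(\RR^d)},\qquad\lambda>0.
\]
By the standard Fourier characterization of Gelfand-Shilov spaces (cf. \cite{CCK}) and the above properties of $A$ and $M$, the space $\SSS^*_\dagger$ is the projective limit as $\lambda\to\infty$ (resp. the inductive limit as $\lambda\to0$) of the Banach spaces defined by these norms.

\begin{lemma}\label{crit}
Let $P\neq0$. The operator $P(D)$ is surjective on $\SSS'^*_\dagger$ if and only if for every $\mu$ there are $\lambda,C$ (resp. for every $\lambda$ there are $\mu,C$) such that
\begin{equation}\label{est}
\|\varphi\|_\mu\leq C\|P(-D)\varphi\|_\lambda,\qquad\varphi\in\SSS^*_\dagger.
\end{equation}
\end{lemma}

\begin{proof}
In the Beurling case this is the closed range theorem for the injective operator $P(-D)$ on a Fr\'echet space. In the Roumieu case $\SSS'^*_\dagger$ is a reflexive Fr\'echet space. By \cite[26.1]{MV}, $P(D)$ is onto exactly when preimages of bounded sets under $P(-D)$ are bounded. Finally, a bounded subset of a $(DFS)$-space is bounded in one of the steps.
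\end{proof}

We write $\BB(z,r)$ for open balls in $\CC^d$, and $U_\eps=\{z\in\CC^d:|\im z|<\eps\}$.

\begin{lemma}\label{elem}
Let $Q\neq0$ be a polynomial of degree $k$, and let $e$ be a real unit vector at which its principal part does not vanish. There are $c,C>0$, depending only on $Q$ and $e$, and an absolute constant $\vartheta\in(0,1)$, such that:
\begin{itemize}
\item[$i)$] for all $z$ and $r>0$ there is $r'\in(0,r]$ with $|Q(z+\tau e)|\geq cr^k$ for $|\tau|=r'$;
\item[$ii)$] $|G(z)|\leq Cr^{-k}\sup_{\BB(z,2r)}|QG|$ for $G$ holomorphic in $\BB(z,2r)$;
\item[$iii)$] if $|u|\leq1$, $|\nabla u|\leq1$ and $|Qu|\leq b$ on the closed real ball of centre $x$ and radius $1$, then $|u(x)|\leq Cb^{1/(k+1)}$;
\item[$iv)$] if $x$ is real, $u$ is holomorphic in $\BB(x,2r)$, $|u|\leq1$, and $|u|\leq b\leq1$ at real points, then $|u(x+i\sigma)|\leq b^\vartheta$ for real $\sigma$ with $|\sigma|\leq r$.
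\end{itemize}
\end{lemma}

\begin{proof}
For $i)$, choose $r'$ at distance at least $r/(2k+2)$ from the moduli of the roots of $\tau\mapsto Q(z+\tau e)$. The maximum principle then gives $ii)$. For $iii)$ we may assume $b\leq1$. Comparison with the point $x+r'e$ gives $|u(x)|\leq r+Cbr^{-k}$, and we take $r=b^{1/(k+1)}$. Part $iv)$ is the two-constants theorem for a half-disc in the line $x+\CC\sigma$.
\end{proof}

We shall use the following facts from real algebraic geometry \cite[Chapters 2 and 9]{BCR}. The first two are consequences of Hardt's triviality theorem.
\begin{itemize}
\item[(S1)] A continuous semialgebraic function is a trivial fibration over some interval $(0,\eps_0)$.
\item[(S2)] In a semialgebraic family of sets, lying in the same connected component is a semialgebraic relation. Two points in the same component can be joined by a semialgebraic path whose complexity is bounded in terms of the family only.
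\item[(S3)] Near $0^+$ or $+\infty$, a semialgebraic function of one variable either vanishes identically or is asymptotic to $ct^r$, with $c\neq0$ and $r$ rational.
\end{itemize}

\section{An exponent attached to the characteristic variety}\label{expo}

The operator $P(D)$ is surjective if and only if the same is true for each irreducible factor of $P$. The spaces and the norms $\|\cdot\|_\lambda$ are invariant under rotations. Therefore, in the proofs of Sections \ref{expo}--\ref{obst} we may assume that $P$ has degree $m\geq1$, has no multiple factors, and that all coordinate directions are non-characteristic. We put
\[
V=\{z\in\CC^d:P(z)=0\},\qquad\Vr=\{z\in V:\nabla P(z)\neq0\}.
\]

\subsection{Traps}

\begin{definition}\label{trap}
Let $B\geq2$ and $\eps,\rho>0$. A point $z\in\Vr\cap U_\eps$ is a \emph{$(B,\eps,\rho)$-trap} if its connected component in $\Vr\cap U_{B\eps}\cap\BB(z,\rho)$ does not meet $U_{\eps/2}$.

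We let $\kappa(P)\in[0,\infty]$ be the infimum of the numbers $\kappa\geq0$ with the following property: there is $B$ such that no $(B,\eps,B\eps^{1-\kappa})$-trap exists for small $\eps$.
\end{definition}

The number $\kappa(P)$ depends only on the set $V$ and is invariant under rotations. For an arbitrary polynomial $P\neq0$ it is defined through the zero set, with $\kappa(P)=0$ for constants.

\begin{lemma}\label{kap}
Let $\kappa=\kappa(P)$.
\begin{itemize}
\item[$i)$] If $\kappa<\infty$, then $\kappa$ is rational and the infimum is attained.
\item[$ii)$] If $0<\kappa<\infty$, then for every $B$ there are $c,N>0$ such that, for all small $\eps$, there is a $(B,\eps,c\eps^{1-\kappa})$-trap $z$ with $|z|+|\nabla P(z)|^{-1}\leq\eps^{-N}$.
\item[$iii)$] If $\kappa=\infty$, then for every $B$ there is $N$ such that, for all small $\eps$ and all $\rho\geq\eps^{-N}$, there is a $(B,\eps,\rho)$-trap $z$ with $|z|+|\nabla P(z)|^{-1}\leq\rho^N$.
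\end{itemize}
\end{lemma}

\begin{proof}
A trap remains a trap when $B$ or $\rho$ is decreased. Let $\rho_B(\eps)\in[0,\infty]$ be the supremum of the $\rho$ for which a $(B,\eps,\rho)$-trap exists. By (S2) it is a semialgebraic function of $(B,\eps)$. For fixed $B$ and small $\eps$ it is identically $0$, identically $\infty$, or asymptotic to $c\eps^{1-\kappa_B}$. In the first two cases put $\kappa_B=-\infty$ and $\kappa_B=\infty$, respectively.

The finite part of the graph of $\rho_B(\eps)$ lies in the zero set of a non-zero polynomial in $(B,\eps,\rho)$. By Newton's polygon, $\kappa_B$ takes only finitely many values, and the finite ones are rational. Since $\kappa_B$ is non-increasing in $B$, it is eventually constant. Definition \ref{trap} says that $\kappa$ is the maximum of this constant and $0$. This proves $i)$.

If $\kappa>0$, then $\kappa_B\geq\kappa$ for all $B$. Fix $B$ and let $\Theta(\eps,\rho)$ be the infimum of $|z|+|\nabla P(z)|^{-1}$ over all $(B,\eps,\rho)$-traps. Assertion $ii)$ follows from (S3) applied to $\Theta(\eps,c\eps^{1-\kappa})$.

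In case $iii)$, $\Theta(\eps,\rho)$ is finite for all small $\eps$ and all $\rho$, and its graph lies in the zero set of a non-zero polynomial. Hence there is $N$, independent of small $\eps$, with $\Theta(\eps,\rho)<\rho^N$ for $\rho>\rho_0(\eps)$. The least such $\rho_0(\eps)\geq1$ is semialgebraic in $\eps$, so it is bounded by a power of $1/\eps$. It remains to enlarge $N$.
\end{proof}

\begin{lemma}\label{desc}
There are $\eps_0>0$ and $B\geq2$ with the following property. If $0<\eta\leq\eps\leq\eps_0$, then each $z\in\Vr\cap U_\eps$ can be joined to $U_\eta$ by a path in $\Vr\cap U_\eps$. If $\kappa=\kappa(P)<\infty$, it can also be joined to $U_\eta$ by a path in $\Vr\cap U_{B\eps}\cap\BB(z,2B\eps\eta^{-\kappa})$.
\end{lemma}

\begin{proof}
The first claim is (S1) for the function $|\im z|$ on $\Vr$. For the second, apply Lemma \ref{kap} $i)$ successively at the heights $\eps_j=2^{-j}\eps>\eta$, $j\geq0$. The $j$th path lies in a ball of radius $B\eps_j^{1-\kappa}\leq B\eps_j\eta^{-\kappa}$ around its starting point, and $\sum\eps_j\leq2\eps$.
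\end{proof}

\subsection{Examples}
A point $z\in\Vr\cap U_\eps$ whose distance from $V\cap U_{\eps/2}$ is at least $\rho$ is a $(B,\eps,\rho)$-trap for every $B$. We write $z=(\zeta,z_d)$, $\zeta=\xi+i\sigma$ and $\zeta^2=\sum_{j<d}\zeta_j^2$.

\begin{example}
The Laplace and Schr\"odinger operators have $\kappa=0$. For the former, $V\cap U_\eps\subset\BB(0,2\eps)$, and one moves along the ray towards the origin. For $P=z_d+\zeta^2$, replace $\sigma$ by $s\sigma$ and let $s$ decrease from $1$ to $0$. This moves a point of $V\cap U_\eps$ by $O(\eps)$ to a real point.
\end{example}

\begin{example}\label{heat}
The heat operator, $P=z_d-i\zeta^2$, has $\kappa=1/2$. On $V$ we have $\im z_d=|\xi|^2-|\sigma|^2$. So $|\zeta|=O(\sqrt\eps)$ on $V\cap U_\eps$, and the path $(s\zeta,s^2z_d)$, $0\leq s\leq1$, shows that $\kappa\leq1/2$. The points of $V$ with $\sigma=0$ and $|\xi|^2=0.9\eps$ are at distance at least $c\sqrt\eps$ from $V\cap U_{\eps/2}$. Note that these traps are bounded and satisfy $|\nabla P|\geq1$.
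\end{example}

\begin{example}\label{inf}
For $d\geq3$, the operator $\partial_1+\partial_2\partial_3$ has $\kappa=\infty$. Here $V=\{z_2z_3=iz_1\}$. For small $\eps$ and any $s>0$, consider the point $(0.9\eps s,\,s,\,0.9i\eps,\,0,\dots,0)$ of $V$. All points of $V$ within distance $\eps s/10$ of it satisfy $\im z_3=\re(z_1/z_2)>\eps/2$.
\end{example}

\begin{lemma}\label{plane}
If $d=2$, then $\kappa(P)<\infty$ for every $P$, and $\kappa(z_1z_2^k-i)\geq k+1$ for $k\geq1$.
\end{lemma}

\begin{proof}
For large $|z_1|$ the curve $V$ consists of Puiseux branches $z_2=\tau(z_1)$ with $|\tau'|\leq C$. Along each real half-axis, $|\im\tau(x_1)|$ has a limit in $[0,\infty]$. Take $B=C+2$, and let $\eps\leq\eps_0$ be so small that $B\eps$ is less than all non-zero limits.

If $z\in V\cap U_\eps$ and $|z|\geq R(\eps)$, move $z_1$ vertically to the real axis. The path stays in $U_{B\eps}$, so the corresponding limit is $0$, and the path ends in $U_{\eps/2}$. The set $\Vr\cap U_\eps\cap\BB(0,R(\eps))$ has finitely many components, and each of them is joined to $U_{\eps/2}$ by Lemma \ref{desc}. Hence $\rho_B(\eps)<\infty$ for small $\eps$, and $\kappa(P)<\infty$.

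For the second claim let $s$ be large and $\eps=1.1\,s^{-1/k}\sin(\pi/2k)$. The point $(s,s^{-1/k}e^{i\pi/2k})$ lies in $V\cap U_\eps$. If $z\in V\cap U_1$ and $|z_1-s|<s/10$, then $\arg z_2$ is an odd multiple of $\pi/2k$ up to $o(1)$, so $|\im z_2|>\eps/2$. This gives traps of radius $s/10\asymp\eps^{-k}$.
\end{proof}

\section{Propagation of smallness along the characteristic variety}\label{prop}

The next result is the key to the a priori estimates. It is essential that the exponent $N$ does not depend on the ratio $\eps/\eta$.

\begin{proposition}\label{two}
There are $\eps_0\in(0,1/2)$ and $C_0,N\geq1$, depending only on $P$, with the following property. Let
\[
0<\eta\leq\eps\leq\eps_0,\qquad C_0\eps\leq w\leq1,\qquad R\geq1/\eta,
\]
and let $u$ be holomorphic in $U_w$ with $|u|\leq1$. Then for every $z\in V\cap U_\eps$ with $|z|\leq R$ there is $z'\in V\cap U_\eta$ such that
\[
|u(z')|\geq|u(z)|^{\nu},\qquad\nu=\exp(R^N).
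\]
If $\kappa=\kappa(P)<\infty$, one can also take $\nu=R^N\exp\left(C_0\,\eps\eta^{-\kappa}/w\right)$.
\end{proposition}

\begin{proof}
In this proof $c,C,N$ are constants that depend only on $P$ and may change from line to line. Let $\Delta(\zeta)\not\equiv0$ be the discriminant of $P$ with respect to $z_d$, and let $V^\circ=\{z\in V:\Delta(\zeta)\neq0\}\subset\Vr$. Up to a constant factor, $\Delta(\zeta)$ is the product of the values of $\partial_dP$ at the $m$ points of $V$ over $\zeta$, and these points are $O(1+|\zeta|)$.

\emph{Step 1: leaving the discriminant.} By Lemma \ref{elem} $i)$ there is $r\leq\eps/2$ such that $|P(\zeta,\tau)|\geq c\eps^m$ on the circle $|\tau-z_d|=r$. Hence $P(\zeta',\cdot)$ has no zeros on this circle for $|\zeta'-\zeta|\leq R^{-N}$. For such $\zeta'$, the maximum of $|u(\zeta',\tau)|$ over the roots $\tau$ inside the circle is a continuous plurisubharmonic function of $\zeta'$. Apply the maximum principle on a circle around $\zeta$ given by Lemma \ref{elem} $i)$ for $\Delta$. We obtain $z^0=(\zeta^0,z^0_d)\in V^\circ$ with
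\[
|z^0-z|\leq\eps,\qquad|\Delta(\zeta^0)|\geq R^{-N},\qquad|u(z^0)|\geq|u(z)|.
\]

\emph{Step 2: choice of a path.} Put $\rho=\infty$ for the first assertion, and $\rho=6B\eps(\eta/2)^{-\kappa}$ for the second. By Lemma \ref{desc}, every point $p\in V^\circ$ with $|\im p|\leq2\eps$ is joined to $U_{\eta/2}$ in $\Vr\cap U_{3B\eps}\cap\BB(p,\rho)$. The path can be taken in $V^\circ$, because removing a nowhere dense analytic subset does not disconnect a complex manifold.

Let $\Theta(p,\eps,\eta)$ be the infimum of the $K$ for which such a path exists in $\{|z|<K,\ |\Delta(\zeta)|>1/K\}$. This function is semialgebraic by (S2). It is upper semicontinuous, since all conditions on the path are open. Therefore its supremum over the compact set
\[
p\in V,\quad|p|\leq t,\quad|\Delta(p_1,\dots,p_{d-1})|\geq1/t,\quad|\im p|\leq2\eps,\quad1/t\leq\eta\leq\eps\leq\eps_0
\]
is finite. By (S3) this supremum is at most $t^N$. So $z^0$ is joined to $U_{\eta/2}$ by a path in
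\[
V\cap U_{3B\eps}\cap\BB(z^0,\rho)\cap\{|z|<K,\ |\Delta(\zeta)|>1/K\},\qquad K=R^N.
\]
By (S2) we may take the path semialgebraic and of bounded complexity.

\emph{Step 3: complexification of the path.} The path splits into a bounded number of arcs, each of which is a graph over an interval of one of the $2d$ real coordinates. We can arrange that the other coordinates are analytic in the interior of the interval, are algebraic of bounded degree, and have derivatives of modulus at most $1$.

In the complex plane of the parameter, mark the singular points of all branches of these functions, the points where the derivative of a branch equals $2$ or $3$, and the zeros of all branches of $\Delta$ along the arc. The number of marked points is bounded. Cut the arcs at their real parts. We obtain consecutive arcs
\[
\Gamma_j:[0,l_j]\to V^\circ,\qquad1\leq j\leq n\leq C,\qquad l_j\leq2\min(\rho,K),
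\]
and $\Gamma_j$ extends to a holomorphic map of the strip $0<\re s<l_j$ into $V^\circ$. By Schottky's theorem, $|\Gamma_j'|\leq C$ on the disc of radius $\frac12\min(s,l_j-s)$ around each $s\in(0,l_j)$.

Put $r(s)=c\min(w,s,l_j-s)$. If $c$ is small and $C_0\geq12B$, then $\Gamma_j$ maps the disc $|s'-s|<2r(s)$ into $U_{w/2}\cap\BB(0,2K)$. On this disc $\Delta$ has no zeros along $\Gamma_j$ and is bounded by $R^N$, while its modulus at the centre exceeds $1/K$. By Harnack's inequality, $\Gamma_j$ maps
\[
G_j=\bigcup_{0<s<l_j}\{s':|s'-s|<r(s)\}
\]
into a set $X=\{z\in V:|z|\leq2K,\ |\Delta(\zeta)|\geq R^{-N}\}$.

On $X$ we have $|\partial_dP|\geq R^{-N}$. By Rouch\'e's theorem there is $\Lambda=R^N$ such that, for $p=(\zeta,p_d)\in X$ and $|b|<\Lambda^{-2}$, the polynomial $P(\zeta+b,\cdot)$ has exactly one root within distance $\Lambda^{-1}$ of $p_d$. Denote the corresponding point of $V$ by $p\oplus b$. It depends holomorphically on $b$ and on $p$, and $|p\oplus b-p|\leq2\Lambda|b|$ by the Schwarz lemma. Every point of $V$ at distance $\delta<\Lambda^{-2}$ from $p$ is of the form $p\oplus b$ with $|b|\leq\delta$. We may take $\Lambda$ larger than $R$ and than the constants $C$ below.

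\emph{Step 4: propagation.} Let $\delta_j=\Lambda^{2(j-n-3)}$, and let $\Gamma_{n+1}(0)$ denote the end of the path. Starting with $p_1=z^0$, we construct points $p_j\in V$ such that
\[
|p_j-\Gamma_j(0)|\leq\delta_j,\qquad|u(p_{j+1})|\geq|u(p_j)|^{\nu_j},\qquad\nu_j=R^Ne^{Cl_j/w}.
\]
If $l_j\leq2\delta_j$, take $p_{j+1}=p_j$. Otherwise $p_j=\Gamma_j(\delta_j)\oplus b$ with $|b|\leq C\delta_j$. Since $2\Lambda|b|\leq w/2$, the function $v(s)=u(\Gamma_j(s)\oplus b)$ is holomorphic in $G_j$, and $|v|\leq1$.

Let $v^*(s)$ be the maximum of $|v|$ on the disc of centre $s\in(0,l_j)$ and radius $r(s)/8$. If $|s_1-s_2|\leq r(s_2)/16$, the three circles theorem gives $v^*(s_1)\leq v^*(s_2)^{1/3}$. One can pass from $\delta_j$ to $l_j-\delta_j$ in $O(l_j/w+\log R)$ such steps. Hence there is $s\in G_j$ with $|s-(l_j-\delta_j)|\leq\delta_j$ and $|v(s)|\geq|v(\delta_j)|^{\nu_j}$. Put $p_{j+1}=\Gamma_j(s)\oplus b$. Then $|p_{j+1}-\Gamma_j(l_j)|\leq C\Lambda\delta_j\leq\delta_{j+1}$, as required.

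Since $\delta_{n+1}=\Lambda^{-4}\leq\eta/2$, the point $z'=p_{n+1}$ lies in $U_\eta$. Finally,
\[
\prod_j\nu_j\leq R^N\exp\left(C\min(\rho,K)/w\right),
\]
and both assertions follow after enlarging $C_0$ and $N$.
\end{proof}

\section{A priori estimates}\label{apri}

In this section we assume
\begin{equation}\label{reg}
\ell(t^2)=O(\ell(t)).
\end{equation}
This implies that $\ell$ is bounded by a power of $\log t$, so $A(t)=t^{1-o(1)}$.

\begin{proposition}\label{suff}
Assume \eqref{reg} and let $\kappa=\kappa(P)$. Then $P(D)$ is surjective on $\SSS'^*_\dagger$ in each of the following cases:
\begin{itemize}
\item[(I)] $\kappa<\infty$ and $\ell(t)^\kappa=O(\log t)$, and in the Roumieu case either $\kappa<1$ or $\ell(t)^\kappa=o(\log t)$;
\item[(II)] $\ell(e^t)=O(\ell(t))$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\ell$ is bounded, we regard ourselves as being in case (II). Fix $\lambda$, large in the Beurling case and at most $1$ in the Roumieu case. Let $\varphi\in\SSS^*_\dagger$, $\psi=P(-D)\varphi$ and $\|\psi\|_\lambda\leq1$. We shall bound $\|\varphi\|_{\mu'}$ for some $\mu'>0$, with $\mu'$ proportional to $\lambda$ in the Beurling case. By Lemma \ref{crit} this suffices. Unless stated otherwise, the constants $C$ and the meaning of ``large $T$'' may depend on $\lambda$ and on the parameter $\mu$ below, but not on $\varphi$. The letters $\eps_0,C_0,N$ refer to Proposition \ref{two}.

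\emph{Step 1: truncation.} Take a smooth $\chi$ with $0\leq\chi\leq1$, equal to $1$ for $|y|\leq1/2$ and supported in $|y|\leq1$. Put
\[
\chi_T(y)=\chi(y/T^4),\qquad f_T=(\chi_T\psi)^\wedge,\qquad w(T)=\frac{\lambda}{2\ell(T^4)}.
\]
On the support of $\chi_T$ we have $w(T)|y|\leq\lambda A(y)/2$. Hence, for large $T$ and all $T'\geq T$,
\begin{equation}\label{trunc}
|f_T|\leq C\ \text{ on }U_{w(T)},\qquad|f_{T'}-f_T|\leq e^{-T^3}\ \text{ on }U_{w(T')},\qquad|\widehat\psi-f_T|\leq e^{-T^3}\ \text{ on }\RR^d.
\end{equation}
Choose $N_0\geq1$ with $M(T^{N_0}/2)\geq T^4$ for large $T$. Then $|f_T(x)|\leq2e^{-T^3}$ for real $x$ with $|x|\geq T^{N_0}/2$. By Lemma \ref{elem} $iv)$,
\begin{equation}\label{far}
|f_T(z)|\leq e^{-T^2}\qquad\text{for }z\in U_{w(T)/2},\ |z|\geq T^{N_0}.
\end{equation}

Let $T'=T^{N_0N+3}$ in case (I), and $T'=\exp(T^{N_0N+1})$ in case (II). In both cases there is $H\geq1$, independent of $\lambda$, such that $\ell(T'^4)\leq H\ell(T)$ for large $T$. We call a pair $(T,\mu)$ \emph{bad} if
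\[
|f_T(z)|>e^{-T^2}\quad\text{for some }z\in V\text{ with }|\im z|<\mu/\ell(T).
\]
Badness is preserved when $\mu$ is increased.

We first make a qualitative observation:
\begin{equation}\label{qual}
\text{for all (resp. some) }\mu_1>0,\text{ the set of }T\text{ such that }(T,\mu_1)\text{ is bad is bounded.}
\end{equation}
Here the bound and, in the Roumieu case, $\mu_1$ depend on $\varphi$. Indeed, for all (resp. some) $\lambda_1$, the derivatives of $\varphi$ of order at most $m$ are $O(e^{-\lambda_1A})$. On $V$, the function $f_T$ coincides with the Fourier transform of $\chi_TP(-D)\varphi-P(-D)(\chi_T\varphi)$. This commutator is $O(e^{-\lambda_1A})$ and is supported in $T^4/2\leq|y|\leq T^4$. There $|e^{iy\cdot z}|\leq e^{H\mu_1A(y)}$ if $|\im z|<\mu_1/\ell(T)$. So \eqref{qual} holds with $\mu_1=\lambda_1/(2H)$.

\emph{Step 2: a bad pair produces a worse one.} Let $\theta=1/(4C_0H)$ and $0<\mu\leq\theta\lambda$. Put
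\[
\eps=\frac{\mu}{\ell(T)},\qquad\eta=\frac{\mu}{2\ell(T')},\qquad w=\frac{\lambda}{2H\ell(T)},\qquad R=T^{N_0}.
\]
For large $T$ we have $2C_0\eps\leq w\leq w(T')$ and $R\geq1/\eta$. In case (I), moreover,
\[
C_0\eps\eta^{-\kappa}/w\leq C_1\mu^{1-\kappa}\lambda^{-1}\ell(T)^\kappa,
\]
with $C_1$ independent of $\lambda$ and $\mu$. Call $\mu$ \emph{admissible} if, for large $T$, we have $\eps\leq\eps_0$, $w\leq1$ and, in case (I),
\[
C_1\mu^{1-\kappa}\lambda^{-1}\ell(T)^\kappa\leq\log T.
\]
By our hypotheses, all sufficiently small $\mu$ are admissible in the Roumieu case. In the Beurling case with $\ell$ unbounded, $\mu=\theta\lambda$ is admissible when $\lambda$ is large.

We claim that, for admissible $\mu$ and large $T$,
\begin{equation}\label{step}
(T,\mu)\text{ is bad}\quad\Longrightarrow\quad(T',\mu/2)\text{ is bad}.
\end{equation}
Let $z$ witness that $(T,\mu)$ is bad. Then $|z|\leq R$ by \eqref{far}. By \eqref{trunc}, the function $u=f_{T'}/C$, with a suitable $C\geq1$, satisfies $|u|\leq1$ on $U_w$ and $|u(z)|\geq e^{-2T^2}$. Proposition \ref{two} gives $z'\in V\cap U_\eta$ with $|f_{T'}(z')|\geq e^{-2T^2\nu}$. Here $\nu\leq T^{N_0N+1}$ in case (I), and $\nu=\exp(T^{N_0N})$ in case (II). In both cases $2T^2\nu<T'^2$, which proves \eqref{step}.

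\emph{Step 3: there are no bad pairs.} Fix $\mu=\theta\lambda$ in the Beurling case. In the Roumieu case fix $\mu$ such that all numbers in $(0,\mu]$ are admissible. We claim that $(T,\mu)$ is not bad for large $T$, uniformly in $\varphi$.

In the Beurling case with $\ell$ bounded, $\widehat\psi=P\widehat\varphi$ is entire and vanishes on $V$. The claim then follows by letting $T'\to\infty$ in \eqref{trunc}.

In the other cases $\mu$ is admissible. Suppose that $(T,\mu)$ is bad for one $T$ beyond the threshold for \eqref{step}. Iterating \eqref{step}, we find arbitrarily large $T$ for which $(T,\mu/2)$ is bad. In the Beurling case this contradicts \eqref{qual}. In the Roumieu case we repeat the argument with $\mu/2,\mu/4,\dots$. For every $k$ we find arbitrarily large $T$ for which $(T,2^{-k}\mu)$ is bad, and this again contradicts \eqref{qual}.

\emph{Step 4: the estimate for $\varphi$.} From here on, $c>0$ denotes constants independent of $\lambda$ and $\mu$. The functions $\psi$ under consideration form a bounded subset of the Schwartz space $\SSS$. By H\"ormander's theorem \cite{Hdiv}, $P(-D)$ is a topological embedding of $\SSS$ into itself. So the functions $\varphi$ also form a bounded subset of $\SSS$. Since $|P\widehat\varphi|\leq e^{-\lambda M}$, Lemma \ref{elem} $iii)$ gives
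\begin{equation}\label{hat}
|\widehat\varphi(x)|\leq Ce^{-c\lambda M(x)},\qquad x\in\RR^d.
\end{equation}

It remains to estimate the decay of $\varphi$. Write $y=(y',y_d)$, and let $\tilde\varphi(\xi,s)$ be the Fourier transform of $\varphi(\cdot,s)$. Fix $\xi\in\RR^{d-1}$ with $\Delta(\xi)\neq0$. For each root $\tau$ of $P(\xi,\cdot)$ put
\[
P_\tau(t)=\frac{P(\xi,t)}{t-\tau},\qquad v_\tau(s)=P_\tau(i\partial_s)\tilde\varphi(\xi,s).
\]
By Lagrange's interpolation formula and the equation $P(-D)\varphi=\psi$,
\begin{equation}\label{lag}
\tilde\varphi(\xi,s)=\sum_\tau\frac{v_\tau(s)}{\partial_dP(\xi,\tau)},\qquad\left(e^{i\tau s}v_\tau(s)\right)'=-ie^{i\tau s}\tilde\psi(\xi,s).
\end{equation}
Let $T$ be large, $\eps=\mu/\ell(T)$ and $z=(\xi,\tau)\in V$. We show that
\begin{equation}\label{vtau}
|v_\tau(T)|\leq Ce^{-\mu A(T)/2}.
\end{equation}
If $\im\tau\geq0$, integration from $+\infty$ gives $|v_\tau(T)|\leq\int_{y_d>T}|\psi|\,dy$, which suffices. If $\im\tau<0$, integration from $-\infty$ gives
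\[
iv_\tau(T)=e^{-i\tau T}\int_{y_d<T}\psi(y)e^{iy\cdot z}dy,
\]
where $|e^{-i\tau T}e^{iy\cdot z}|=e^{-|\im\tau|(T-y_d)}\leq1$. When $\im\tau\leq-\eps$, we split the integral at $y_d=T/2$. This gives the bound $Ce^{-\eps T/2}+Ce^{-\lambda A(T)/4}$, and \eqref{vtau} follows because $\eps T=\mu A(T)$ and $\mu\leq\lambda/4$.

When $-\eps<\im\tau<0$, we write the integral as
\[
f_T(z)+\int_{y_d<T}(1-\chi_T)\psi\,e^{iy\cdot z}dy-\int_{y_d\geq T}\chi_T\psi\,e^{iy\cdot z}dy.
\]
After multiplication by $e^{-i\tau T}$, which has modulus at most $1$, the three terms are bounded by $e^{-T^2}$, $e^{-T^3}$ and $Ce^{-\lambda A(T)/4}$, respectively. The first bound is Step 3, and the last one uses $\eps\leq w(T)$. This proves \eqref{vtau}.

From \eqref{lag} and \eqref{vtau} we get, for some $k$ depending only on $P$,
\[
|\Delta(\xi)\tilde\varphi(\xi,T)|\leq C(1+|\xi|)^ke^{-\mu A(T)/2}.
\]
By continuity this holds for all real $\xi$. Lemma \ref{elem} $iii)$ then gives $|\tilde\varphi(\xi,T)|\leq C(1+|\xi|)^ke^{-c\mu A(T)}$. We also have $|\tilde\varphi(\xi,T)|\leq C(1+|\xi|)^{-k-2d}$, because $\varphi$ is bounded in $\SSS$. Taking the geometric mean and inverting the Fourier transform, we obtain
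\[
|\varphi(y',T)|\leq Ce^{-c\mu A(T)}.
\]
The same argument applies to $y_d=-T$ and to the other coordinates. Together with \eqref{hat}, this yields $\|\varphi\|_{c\mu}\leq C$.
\end{proof}

\section{Obstructions to solvability}\label{obst}

In this section \eqref{reg} is not assumed. We use the Ohsawa-Takegoshi theorem \cite{OT} in the following form \cite{Ber}. Let $\Omega\subset\CC^d$ be a bounded pseudoconvex domain. Let $h$ be holomorphic in $\Omega$, with $|h|\leq1$ and $\nabla h\neq0$ on $Y=\{h=0\}$. Then every holomorphic function $f$ on $Y$ for which the right-hand side below is finite has a holomorphic extension $F$ to $\Omega$ with
\[
\int_\Omega|F|^2\leq C_d\int_Y|f|^2|\nabla h|^{-2}.
\]
We also use that, on a tube $U_r$ with $r\leq1$, the equation $\bar\partial v=g$ has a solution with $\|v\|_{L^2}\leq C\|g\|_{L^2}$ for every $\bar\partial$-closed $(0,1)$-form $g$. This is \cite[Lemma 4.4.1]{HSCV} with the weight $|\im z|^2$.

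\begin{proposition}\label{nec}
Suppose that $\ell$ is unbounded and that $P(D)$ is surjective on $\SSS'^*_\dagger$. Then there are $B\geq2$ and $c_0,c_1,C>0$ with the following property. Given $N_1$, let $T$ be sufficiently large and put $\eps=c_0/\ell(T)$. If $z^0$ is a $(B,\eps,\rho)$-trap with
\[
|z^0|\leq T^{c_1},\qquad\rho\leq T^{N_1},\qquad|\nabla P(z^0)|\geq T^{-N_1},
\]
then
\[
\rho\leq C\eps\log S\qquad\text{whenever }\ell(S)\geq4B\ell(T).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{crit}, in both the Beurling and the Roumieu case there are $0<\mu\leq\lambda$ such that \eqref{est} holds for all $\varphi\in\SSS^{(M_p)}_{(A_p)}$. By \eqref{dil}, choose $K\geq1$ with
\begin{equation}\label{K}
\vartheta\mu A(Kt)\geq2(\lambda+5)A(t)\qquad\text{for large }t,
\end{equation}
where $\vartheta$ is the constant of Lemma \ref{elem}. Put
\[
a=A(T),\qquad\eps=\frac{\mu}{4K\ell(T)},\qquad w=\frac{4\lambda}{\ell(T)},\qquad B=\frac w\eps=\frac{16K\lambda}{\mu}.
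\]
Choose $c_1$ such that $T^{2qc_1}\leq a$ for large $T$, where $M(t)=O(t^q)$. Note that
\[
2\eps\leq\frac{\mu}{2\ell(KT)},\qquad\frac{\lambda}{\ell(S)}\leq\frac{\eps}{16},\qquad S\geq KT.
\]
Below, $N$ denotes exponents independent of $T$ and $S$. We have $w\leq1$, $1/\eps\leq CT$ and $T^N=e^{o(a)}$. Set
\[
b=\tfrac14\exp\left(\rho/(4\sqrt d\,w)\right).
\]
It suffices to prove that $b<S^2$. Suppose that $b\geq S^2$. In particular, $\rho\geq8w$.

\emph{Step 1: separating the trapped component.} Let $\Omega=\BB(z^0,\rho)\cap U_w$, and let $Z$ be the component of $z^0$ in $\Vr\cap\Omega$. Choose $j$ with $|\partial_jP(z^0)|\geq T^{-N_1}/\sqrt d$. Since the $j$th direction is non-characteristic, $\partial_jP$ does not vanish identically on any component of $V$.

Apply the extension theorem on the pseudoconvex domain $\Omega\setminus\{\partial_jP=0\}$, with $h=P/\sup_\Omega|P|$, to the function that equals $\partial_jP$ on $Z$ and $0$ on the rest of $V$. The area of $V\cap\Omega$ is $O(\rho^{2d-2})$. Square integrable holomorphic functions extend across analytic sets. So we obtain $F$ holomorphic in $\Omega$ with
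\[
\|F\|_{L^2(\Omega)}\leq T^N,\qquad F(z^0)=\partial_jP(z^0).
\]
Because $Z$ does not meet $U_{\eps/2}$, the function $F$ vanishes on $V\cap\Omega\cap U_{\eps/2}$. As $P$ has no multiple factors, $G=F/P$ is holomorphic in $\Omega\cap U_{\eps/2}$. Put $x^0=\re z^0$. By the mean value inequality and Lemma \ref{elem} $ii)$, we have $|G(z)|\leq T^N$ for $z\in U_{\eps/4}$ with $|\re z-x^0|\leq\rho/2$.

\emph{Step 2: localization.} Let
\[
\Phi(z)=\exp\Big(-\sum_{k=1}^d\cosh\frac{z_k-x^0_k}{w}\Big),\qquad W(z)=\exp\Big(-\sum_{k=1}^dz_k^{2q}\Big).
\]
We have $\re\cosh(s+it)\geq\frac12\cosh s$ for $|t|\leq1$. Hence $|\Phi|\leq1$ on $U_w$, and $|\Phi|\leq e^{-b}$ on the part of $U_w$ where $|\re z-x^0|\geq\rho/4$. Also $|\Phi(z^0)|\geq e^{-d}$. The function $W$ satisfies $|W(z^0)|\geq e^{-a}$, and $|W(z)|\leq Ce^{-c|z|^{2q}}$ on $U_1$.

Let $\chi$ be a smooth function of $\re z$, with $0\leq\chi\leq1$ and $|\nabla\chi|\leq C/\rho$, equal to $1$ for $|\re z-x^0|\leq\rho/4$ and to $0$ for $|\re z-x^0|\geq\rho/2$. Solve
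\[
\bar\partial v_1=\Phi F\,\bar\partial\chi\quad\text{on }U_w,\qquad\bar\partial v_2=\Phi G\,\bar\partial\chi\quad\text{on }U_{\eps/4},
\]
with $L^2$ norms at most $T^Ne^{-b}$. Define the holomorphic functions
\[
f_1=W(\chi\Phi F-v_1),\qquad g=W(\chi\Phi G-v_2),\qquad f_2=Pg-f_1=W(v_1-Pv_2).
\]
The first is defined on $U_w$, and the other two on $U_{\eps/4}$. The mean value inequality gives
\[
|f_1|\leq T^Ne^{-c|z|^{2q}}\ \text{ on }U_{w/2},\qquad|g|+e^b|f_2|\leq T^Ne^{-c|z|^{2q}}\ \text{ on }U_{\eps/8}.
\]
Since $v_1$ is holomorphic in $\BB(z^0,\eps)$, we have $|v_1(z^0)|\leq T^Ne^{-b}$. Therefore
\begin{equation}\label{low}
|f_1(z^0)|\geq e^{-2a}.
\end{equation}

\emph{Step 3: the contradiction.} Let $\varphi,\psi_1,\psi_2$ be the inverse Fourier transforms of $g,f_1,f_2$. Then $P(-D)\varphi=\psi_1+\psi_2$. Shifting the contour of integration gives
\[
|\psi_1(y)|\leq T^Ne^{-w|y|/4},\qquad|\varphi(y)|+e^b|\psi_2(y)|\leq T^Ne^{-\eps|y|/16}.
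\]
Since $A(t)=o(t)$ and $M(t)=O(t^q)$, we have $\varphi\in\SSS^{(M_p)}_{(A_p)}$. The inequality $A(y)\leq A(t)+|y|/\ell(t)$, used with $t=T$ and with $t=S$, yields
\[
\|\psi_1\|_\lambda\leq T^Ne^{\lambda a},\qquad\|\psi_2\|_\lambda\leq T^Ne^{-b+\lambda A(S)}\leq1.
\]
By \eqref{est}, $\|\varphi\|_\mu\leq e^{(\lambda+1)a}$.

Now put $g_0(z)=\int_{|y|\leq KT}\varphi(y)e^{iy\cdot z}dy$. Since $2\eps\leq\mu/(2\ell(KT))$,
\[
|g_0|\leq Ce^{(\lambda+1)a}\ \text{ on }U_{2\eps},\qquad|g-g_0|\leq Ce^{(\lambda+1)a-\mu A(KT)/2}\ \text{ on }\RR^d.
\]
The function $f_1-Pg_0$ is holomorphic in $\BB(x^0,2\eps)$ and bounded there by $e^{(\lambda+2)a}$. At the real points of this ball it equals $P(g-g_0)-f_2$, so it is bounded by $e^{(\lambda+2)a-\mu A(KT)/2}$. Since $P(z^0)=0$, Lemma \ref{elem} $iv)$ and \eqref{K} give
\[
|f_1(z^0)|\leq e^{(\lambda+2)a-\vartheta\mu A(KT)/2}\leq e^{-3a}.
\]
This contradicts \eqref{low}.
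\end{proof}

\begin{corollary}\label{necc}
Suppose that $P(D)$ is surjective on $\SSS'^*_\dagger$, and let $\kappa=\kappa(P)$.
\begin{itemize}
\item[$i)$] If $\ell(t)=t^{o(1)}$ and $0<\kappa<\infty$, then $\ell(t)^\kappa=O(\log t)$.
\item[$ii)$] If $\ell(t)=t^{o(1)}$ and $\kappa=\infty$, then $\ell(e^t)=O(\ell(t))$.
\item[$iii)$] If $P(D)$ is the heat operator, then $\ell(t)=O(\log^2t)$, with no hypothesis on $\ell$.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume that $\ell$ is unbounded.

$i)$ Given a large $S$, choose $T$ with $\ell(S)=4B\ell(T)$. Since $1/\eps=T^{o(1)}$, Proposition \ref{nec} applies to the traps of Lemma \ref{kap} $ii)$. It gives $\eps^{-\kappa}\leq C\log S$, and $1/\eps$ is a constant multiple of $\ell(S)$.

$iii)$ The same argument applies to the traps of Example \ref{heat}. They are bounded and satisfy $|\nabla P|\geq1$, so no hypothesis on $\ell$ is needed.

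$ii)$ Use the traps of Lemma \ref{kap} $iii)$ with $\rho=T^{c_1/N}$. For large $T$, the inequality $\ell(S)\geq4B\ell(T)$ then forces $\log S\geq T^{c_1/N}$. So, with $\gamma=c_1/(2N)$,
\[
\ell(\exp T^\gamma)<4B\ell(T)\qquad\text{for large }T.
\]
Apply this with $T=t^{1/\gamma}$ and with $T=t$. Since $t^{1/\gamma}\leq\exp t^\gamma$ for large $t$, we get $\ell(e^t)\leq4B\ell(t^{1/\gamma})\leq16B^2\ell(t)$.
\end{proof}

\section{Solvability of partial differential equations in $\SSS'^*_\dagger(\RR^d)$}\label{solv}

\begin{theorem}\label{main}
Assume that $\ell(t^2)=O(\ell(t))$. Let $P\neq0$ be a polynomial and let $\kappa=\kappa(P)$.
\begin{itemize}
\item[$i)$] If $\kappa=0$, then $P(D)$ is surjective on $\SSS'^*_\dagger(\RR^d)$.
\item[$ii)$] If $0<\kappa<\infty$, then $P(D)$ is surjective on $\SSS'^{(M_p)}_{(A_p)}(\RR^d)$ if and only if
\[
\ell(t)^\kappa=O(\log t).
\]
For surjectivity on $\SSS'^{\{M_p\}}_{\{A_p\}}(\RR^d)$ this condition is necessary, and it is sufficient if $\kappa<1$. The condition $\ell(t)^\kappa=o(\log t)$ is always sufficient.
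\item[$iii)$] If $\kappa=\infty$, then $P(D)$ is surjective on $\SSS'^*_\dagger(\RR^d)$ if and only if
\[
\ell(e^t)=O(\ell(t)).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Constants are trivial, and the general case reduces to that of Section \ref{expo}. Sufficiency is Proposition \ref{suff}. Since \eqref{reg} implies $\ell(t)=t^{o(1)}$, necessity is Corollary \ref{necc}.
\end{proof}

In the next theorem, \eqref{reg} is not assumed.

\begin{theorem}\label{universal}
Let $d\geq3$. The following statements are equivalent:
\begin{itemize}
\item[$i)$] every non-zero $P(D)$ is surjective on $\SSS'^*_\dagger(\RR^d)$;
\item[$ii)$] the heat operator and $\partial_1+\partial_2\partial_3$ are surjective on $\SSS'^*_\dagger(\RR^d)$;
\item[$iii)$] $\ell(e^t)=O(\ell(t))$.
\end{itemize}
\end{theorem}

\begin{proof}
$i)\Rightarrow ii)$ is trivial. If $ii)$ holds, then $\ell(t)=O(\log^2t)$ by Corollary \ref{necc} $iii)$. Example \ref{inf} and Corollary \ref{necc} $ii)$ now give $iii)$. Finally, $iii)$ implies \eqref{reg}, so $i)$ follows from case (II) of Proposition \ref{suff}.
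\end{proof}

In the plane the threshold is different. The following is immediate from Theorem \ref{main} and Lemma \ref{plane}.

\begin{corollary}
Assume that $\ell(t^2)=O(\ell(t))$. Every non-zero $P(D)$ is surjective on $\SSS'^*_\dagger(\RR^2)$ if and only if $\ell(t)=O(\log^\delta t)$ for every $\delta>0$.
\end{corollary}

\begin{example}\label{denjoy}
Let $A_p=p!\,l_1\cdots l_p$, where $l_p$ is non-decreasing, $l_1=1$ and $l_{p^2}=O(l_p)$. Then $A(t)\asymp t/l_{[t]}$, so $\ell(t)\asymp l_{[t]}$.

If $l_p\asymp\log^\sigma p$ with $\sigma>0$, then $P(D)$ is surjective on $\SSS'^{(M_p)}_{(A_p)}(\RR^d)$ if and only if $\sigma\kappa(P)\leq1$. The heat operator is surjective, in either the Beurling or the Roumieu case, if and only if $\sigma\leq2$. This threshold is not that of quasianalyticity, which is $\sigma\leq1$.

If $l_p\asymp\log\log p$, the division theorem holds in two variables and fails in three. If $l_p$ grows like the number of logarithms needed to bring $p$ below $1$, it holds in every dimension, although $\ell$ is unbounded. Bounded $l_p$ and $M_p=p!$ give the Fourier hyperfunctions and ultra-hyperfunctions.
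\end{example}

\begin{remark}
Two cases are not decided here. The first is the Roumieu case of Theorem \ref{main} $ii)$ when $\kappa\geq1$ and $\ell^\kappa$ is $O(\log t)$ but not $o(\log t)$. The second is the surjectivity of an individual operator when \eqref{reg} fails, as it does for Gevrey sequences $A_p=p!^s$ with $s>1$. For those weights we have only the necessary condition of Proposition \ref{nec}.
\end{remark}

\end{document}
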